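# Destruction of Localization in Disordered Granular Chains: Rigorous Bounds for the Hertzian vs FPUT Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that a disordered Hertzian chain delocalizes above an energy threshold, as gaps spread between its beads, while the corresponding Fermi-Pasta-Ulam-Tsingou (FPUT) chain has no such threshold. We prove a quantitative form of this contrast for every disorder realization and for arbitrarily long chains. In time average, a strong single-site excitation of the Hertzian chain expels asymptotically at least $4/9$ of its energy from a window that grows as a power of time. An excitation of a light cluster loses asymptotically all of its energy. At high energy, the participation number of the averaged profile diverges if and only if no single gap stays macroscopic. We also bound the energy fraction that any orbit can trap by a universal function of the energy density, which is optimal over an explicit range. The FPUT chain has almost completely localized orbits at every high energy.

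## I. INTRODUCTION

Whether nonlinearity can free the energy that disorder has localized is a long-standing question in lattice dynamics. Rigorous results mostly show that spreading is slow. For example, in certain disordered chains with an on-site potential, the peak of a wave-packet decays more slowly than any power of time [1]. In chains without an on-site potential even the diagnostic needs care, because the second moment of the energy diverges already in the harmonic case, where the packet does not spread [2]. To establish delocalization one has to show that a finite fraction of the energy leaves.

Granular chains are a natural setting for this question. Their spreading laws have been studied numerically [3,4] and experimentally [5], and so has transient trapping by a light bead [6]. Ngapasare, Theocharis, Richoux, Skokos and Achilleos [7] simulated Hertzian and FPUT chains of 40 beads with a common linear limit. Above a threshold, the Hertzian excitation delocalized at every energy tested, and this coincided with the spreading of gaps. The FPUT excitation alternated between localized and extended behavior.

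The closest rigorous result known to us is due to James, Kevrekidis and Cuevas [8]. They observed that all contacts of a periodic solution carry the same mean force, and deduced that an infinite uncompressed chain has no breathers. Our starting point is a finite-time version of their observation which allows precompression and aperiodic motion. We combine it with the virial theorem, whose $5:4$ ratio of kinetic to potential energy in Hertzian chains is well known [9]. Local virial identities were used for harmonic chains in Ref. [2].

In this work we replace the numerical comparison of localization in Ref. [7] by theorems that need no assumption of chaos or ergodicity. They give a threshold independent of the chain length, a rate of escape, the precise role of the gaps, and a limit on the energy that can remain trapped.

Section II defines the models and proves the basic force estimate. Section III treats localized excitations of the Hertzian chain, then the FPUT chain, and finally the role of gaps on arbitrary orbits. Section IV collects the conclusions and the remaining questions.

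## II. HERTZIAN AND FPUT CHAINS WITH DISORDER

Bead $n$ has mass $m_n$, displacement $u_n$, velocity $v_n$ and momentum $p_n$. The ends are fixed, $u_0=u_{N+1}=0$. With $r_n=u_n-u_{n-1}$ and $K_n=p_n^2/2m_n$, the energy is

$$H=K+V=\sum_{n=1}^{N}K_n+\sum_{n=1}^{N+1}V_n(r_n).$$

In the Hertzian chain with precompression force $F\ge0$, contact $n$ has static overlap $\delta_n=(F/A_n)^{2/3}$. Its overlap, force, gap and elastic energy are

$$x_n=\delta_n-r_n,\qquad f_n=A_n[x_n]_+^{3/2},\qquad g_n=[-x_n]_+,\qquad U_n=\tfrac25f_nx_n .$$

The potential and the equations of motion read

$$V_n=U_n-Fx_n+\tfrac35F\delta_n,\qquad \dot p_n=f_n-f_{n+1}. \tag{1}$$

Since $V_n=\int_{\delta_n}^{x_n}(A_n[y]_+^{3/2}-F)\,dy$, we have

$$V_n\ge\tfrac25A_n[-r_n]_+^{5/2},\qquad Fg_n\le V_n\le U_n+Fg_n+F\delta_n. \tag{2}$$

We also allow $N=\infty$, meaning the chain on $\mathbb Z$ with square-summable data. Its vector field is locally Lipschitz, and energy conservation makes all solutions global.

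For the FPUT chain we fix $F>0$ and take the equations of motion and coefficients given in Ref. [7]:

$$V_n'(r)=F\left(\tfrac32y-\tfrac38y^2+\tfrac1{16}y^3\right),\qquad y=r/\delta_n,\qquad V_n(0)=0. \tag{3}$$

This potential is strictly convex. It is comparable to $r^2+r^4$, and $|V_n'|$ is comparable to $|r|+|r|^3$.

A *realization* is any choice of parameters with

$$0<m_-\le m_n\le m_+,\qquad 0<A_-\le A_n\le A_+, \tag{4}$$

where we take $m_+,A_+\ge1$. This covers random radii of any finite disorder strength, with or without correlations. Unless stated otherwise, the constants $C,c>0$ depend only on the bounds (4), and also on $F$ in the FPUT case.

### A. Time averages and the mean contact force

For the Hertzian chain we measure displacements in units of $H^{2/5}$ and time in units of $H^{-1/10}$. The energy then equals $1$, and $F$ is replaced by

$$\phi=FH^{-3/5}.$$

We use these units unless stated otherwise, and assume $\phi\le1$.

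For $\tau\ge1$ define the time average

$$\langle X\rangle=\frac1\tau\int_0^\infty e^{-t/\tau}X(t)\,dt,\qquad\text{so that}\qquad \langle\dot X\rangle=\frac{\langle X\rangle-X(0)}{\tau}. \tag{5}$$

For finite $N$, the value $\tau=\infty$ denotes the limit along any sequence $\tau_k\to\infty$ for which the averages of all continuous observables converge.

Let $H_n$ be $K_n$ plus half the potential of each adjacent contact, with a wall contact assigned entirely to its bead. The averaged profile, its weight on a set $S$ of beads, and its participation number are

$$e_n=\frac{\langle H_n\rangle}{H},\qquad e(S)=\sum_{n\in S}e_n,\qquad P=\Big(\sum_ne_n^2\Big)^{-1}.$$

Some averaging is needed because (4) includes the ordered chain, whose solitary waves are narrow at every instant.

The relevant length scale is

$$\ell=\min\{N,\ \tau^{10/11},\ \phi^{-5/3}\}\ge1 .$$

**Lemma 1.** *On every Hertzian orbit, $\langle f_n\rangle\le C\ell^{-3/5}$ for all $n$, with $C$ depending only on $m_+$ and $A_+$. Moreover, with $C$ independent of $m_-$,*

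$$\langle U_n\rangle\le C\ell^{-3/5},\qquad \langle V_n\rangle\le C\ell^{-3/5}+\phi\langle g_n\rangle. \tag{6}$$

*Proof.* Take a block of $\lceil\ell\rceil$ consecutive contacts containing $n$. For $k$ in the block, $f_n-f_k$ is, up to sign, the derivative of the total momentum of the beads between these contacts. That momentum is at most $C\ell^{1/2}$ in modulus, by the Cauchy–Schwarz inequality. Equation (5) gives

$$|\langle f_n\rangle-\langle f_k\rangle|\le C\ell^{1/2}/\tau\le C\ell^{-3/5}.$$

By (2), $f_k\le C(\phi+V_k^{3/5})$. Since $\sum V_k\le1$, concavity bounds the mean of $f_k$ over the block by $C(\phi+\ell^{-3/5})\le C\ell^{-3/5}$. This proves the force bound. Equation (2) also gives $x_n\le C$, and (6) follows. ∎

Because $f_n\ge0$, a small mean force implies that the force is small most of the time. This inference fails for the FPUT chain, where tension and compression can cancel.

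## III. EVOLUTION OF A LOCALIZED EXCITATION

### A. Destruction of localization in the Hertzian chain

#### 1. Excitation of an arbitrary bead

In a *single-site excitation*, only one bead is initially displaced or moving.

**Theorem 1.** *Let $1\le\tau<\infty$ and $\tau^{10/11}\le N\le\infty$. For every realization, every single-site excitation and every nonempty interval $S$ of beads,*

$$e(S)\le\frac59+C\left(|S|\,\tau^{-6/11}+\phi\,\tau^{6/11}\right). \tag{7}$$

To read off a threshold, fix a window of $L$ beads and a tolerance $\eta\in(0,1)$, and choose $\tau^{6/11}=2CL/\eta$. In every chain with $N\ge\tau^{10/11}$, at least the fraction $4/9-\eta$ of the averaged energy lies outside the window for **all** energies

$$H\ge\left(4C^2FL/\eta^2\right)^{5/3}.$$

For $F=0$ and $N=\infty$, asymptotically at least $4/9$ of the energy leaves every window of size $o(\tau^{6/11})$ as $\tau\to\infty$.

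*Proof.* We may assume $|S|\le\tau^{6/11}$ and $\phi\tau^{6/11}\le1$, since otherwise (7) is trivial. Then $\ell=\tau^{10/11}$.

*Displacements.* By (2) and Hölder's inequality, any block of at most $2\ell$ contacts satisfies

$$\sum[-r_k]_+\le C\ell^{3/5}=C\tau^{6/11}. \tag{8}$$

Extend $u$ by zero beyond the walls. Then $u_n\le u_k+C\tau^{6/11}$ for $n<k\le n+\lceil\ell\rceil$. The mean of these $u_k$ is initially bounded, by (2), and its speed is at most $C\ell^{-1/2}$. This bounds $u_n$ from above using only the chain to its right. The chain to its left gives the lower bound in the same way. Hence

$$|u_n(t)|\le C\tau^{6/11}(1+t/\tau). \tag{9}$$

*Potential energy.* For the contacts touching $S$,

$$\sum g_k\le\sum|r_k|=\sum r_k+2\sum[-r_k]_+ .$$

The sum of the $r_k$ telescopes, so (8) and (9) give $\sum\langle g_k\rangle\le C\tau^{6/11}$. By (6), the mean potential energy of these contacts is bounded by the error term in (7).

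*Kinetic energy.* Summation by parts gives

$$\frac{d}{dt}\sum_np_nu_n=2K-\sum_n(f_n-\phi)(x_n-\delta_n)\ \ge\ 2K-\tfrac52V. \tag{10}$$

To check the inequality for $\phi>0$, put $s=x_n/\delta_n$. Then

$$\tfrac52V_n-(f_n-\phi)(x_n-\delta_n)=\phi\delta_n\left([s]_+^{3/2}-\tfrac32s+\tfrac12\right)\ge0$$

by convexity. For $\phi=0$ there is equality.

Equation (5) gives $2\tau\langle u_nv_n\rangle=\langle u_n^2\rangle-u_n(0)^2$. For $n\in S$, this and (9) imply $\langle p_nu_n\rangle/\tau\le C/\ell$. For $n\notin S$, we combine the same identity with $4\tau u_nv_n\le u_n^2+4\tau^2v_n^2$ and obtain

$$\frac{\langle p_nu_n\rangle}{\tau}\le4\langle K_n\rangle+\frac{m_nu_n(0)^2}{2\tau^2}.$$

Let $K_{\rm in}$ and $K_{\rm out}$ be the mean kinetic energies inside and outside $S$. Average (10). The initial terms contribute at most $C/\tau\le C/\ell$, so

$$2K_{\rm in}+2K_{\rm out}-\tfrac52\langle V\rangle\le4K_{\rm out}+C|S|/\ell .$$

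Since $K_{\rm out}+\langle V\rangle=1-K_{\rm in}$, it follows that $2K_{\rm in}\le\frac52(1-K_{\rm in})+C|S|/\ell$. Thus $K_{\rm in}\le5/9+C|S|/\ell$. Adding the potential energy proves (7). ∎

#### 2. Excitation of a strongly localized mode

Light beads between heavy neighbors carry strongly localized linear modes. For them the fraction $5/9$ can be replaced by zero.

A *light cluster* consists of $L$ consecutive beads, not adjacent to a wall, of total mass $\mu\le1$. Its $L+1$ contacts have $a\le A_n\le A_+$ for some $a\in(0,1]$. The rest of the chain obeys (4). Let $E_{\rm cl}$ be the kinetic energy of the cluster plus the potential energy of these contacts, divided by $H$.

**Theorem 2.** *Suppose that initially only beads of the cluster are displaced or moving. If $1\le\tau\le1/\mu$ and $N\ge\tau^{10/11}$, then*

$$\frac1\tau\int_0^\tau E_{\rm cl}\,dt\le C\left(a^{-2/15}\tau^{-1/33}+\phi\,\tau^{6/11}\right), \tag{11}$$

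*where $C$ may depend on $L$, but not on $\mu$ or $a$.*

For spheres of one material, a cluster with radii of order $\rho$ has $\mu\asymp\rho^3$ and $a\asymp\rho^{1/2}$. With $\tau=1/\mu$ the first term is $O(\rho^{4/165})$, and the second vanishes as $H\to\infty$.

The idea is the classical cooling of a gas between receding pistons. The proof uses no action variables, so the motion inside the cluster may be chaotic.

*Proof.* Relabel the cluster as $1,\dots,L$, so that its heavy neighbors are $0$ and $L+1$. We may assume $a^{-2/5}\le\tau^{1/11}$ and $\phi\tau^{6/11}\le1$. Then $\phi\le a^{2/5}$, and the cluster contacts have $\delta_n\le a^{-2/5}$. With $b=5a^{-2/5}$, Eqs. (1) and (2) give $x_n\le b/2$ and $U_n\le C$ on these contacts. Define

$$d_n=b-x_n,\qquad \Lambda=\sum_{n=1}^{L+1}d_n,\qquad \xi_n=\frac1\Lambda\sum_{k=1}^{n}d_k,\qquad \Phi=\sum_{n=0}^{L+2}f_n .$$

We have $d_n\ge\max(1,x_n)$ and $0\le\xi_n\le1$, and $\dot\Lambda=v_{L+1}-v_0$ is bounded.

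The upper bound (9) on $u_{L+1}$ and the lower bound on $u_0$ involve only the chain outside the cluster. The force bound of Lemma 1 needs no lower bounds on the parameters. Therefore

$$\Lambda\le C\tau^{6/11}\ \text{ on }[0,\tau],\qquad \int_0^\tau\Phi\,dt\le C\tau^{5/11}. \tag{12}$$

*An approximate adiabatic invariant.* Introduce

$$\bar v_n=v_0+\xi_n\dot\Lambda,\qquad \nu_n=v_n-\bar v_n,\qquad \alpha_n=(1-\xi_n)\dot v_0+\xi_n\dot v_{L+1}.$$

Then $|\bar v_n|\le C$, $|\alpha_n|\le C\Phi$ and $\nu_0=\nu_{L+1}=0$. Differentiation gives $\dot\xi_n=\nu_n/\Lambda$ and

$$m_n\dot\nu_n=f_n-f_{n+1}-m_n\alpha_n-m_n\nu_n\dot\Lambda/\Lambda,\qquad \dot x_n=\nu_{n-1}-\nu_n-d_n\dot\Lambda/\Lambda .$$

Put $Q=\frac12\sum_1^Lm_n\nu_n^2$, $U=\sum_1^{L+1}U_n$ and $E=Q+U$. In $\dot E$, the products of forces with the $\nu_n$ cancel after summation by parts, leaving

$$\dot E=-\frac{\dot\Lambda}{\Lambda}\Big(2Q+\sum f_nd_n\Big)-\sum m_n\nu_n\alpha_n .$$

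Hence $Z=\Lambda^2E$ satisfies

$$\dot Z=\Lambda\dot\Lambda\Big(2U-\sum f_nd_n\Big)-\Lambda^2\sum m_n\nu_n\alpha_n .$$

Both $x_n$ and $d_n$ lie in $[0,b]$ whenever $f_n>0$. Therefore

$$|\dot Z|\le C\Lambda\Phi\,\big(b+\sqrt{\mu Z}\big).$$

Let $Z_*=\max_{[0,\tau]}Z$. Since $Z(0)\le Cb^2$, Eq. (12) yields $Z_*\le Cb^2+C\tau(b+\sqrt{\mu Z_*})$. Using $b\le5\tau$ and $\mu\tau\le1$, we conclude that

$$Z_*\le Cb\tau. \tag{13}$$

*Pressure.* We have

$$\frac{d}{dt}\sum_1^Lp_n\xi_n=\frac1\Lambda\sum_1^Lm_nv_n\nu_n+\sum_1^L\xi_n(f_n-f_{n+1})\ \ge\ \frac Q\Lambda-C\mu-C\Phi,$$

because $v_n\nu_n\ge(\nu_n^2-\bar v_n^2)/2$. The differentiated sum is bounded, and $U/\Lambda\le\Phi$. Integration gives

$$\frac1\tau\int_0^\tau\frac E\Lambda\,dt\le C\tau^{-6/11}. \tag{14}$$

*Conclusion.* Write $E=Z^{1/3}(E/\Lambda)^{2/3}$. By (13), (14) and concavity, the mean of $E$ over $[0,\tau]$ is at most

$$C(b\tau)^{1/3}\tau^{-4/11}=Cb^{1/3}\tau^{-1/33}.$$

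Finally, (1) gives $V_n\le U_n+\phi d_n$, so $E_{\rm cl}\le2E+C\mu+\phi\Lambda$. Together with (12), this proves (11). ∎

### B. Persistence of localization in the FPUT chain

We use the following result on convex energy surfaces [10,11]. The boundary of a convex body in $\mathbb R^{2N}$ carries a closed characteristic whose action equals the Ekeland–Hofer–Zehnder capacity of the body. For a $C^1$ boundary this is an ordinary periodic orbit. The capacity is monotone, symplectically invariant, and equal to the area of the disc for a cylinder $\text{disc}\times\mathbb R^{2N-2}$.

**Lemma 2.** *Consider either model with $F>0$ and finite $N$. Suppose that, for some bead $j$, $|r_j|\le r_*$ and $|p_j|\le p_*$ whenever the energy is at most $H$. Then there is a periodic orbit of energy $H$ and period $T\le6r_*p_*/H$.*

*Proof.* The energy sublevel set is a convex body with $C^1$ boundary. The pair $(r_j,p_j)$ extends to linear canonical coordinates. A rectangle can be mapped, preserving area, into any disc of larger area. The capacity is therefore at most $4r_*p_*$.

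The action of the corresponding orbit is $2T\langle K\rangle$, with the average taken over a period. The virial theorem and convexity give $2\langle K\rangle=\langle u\cdot\nabla V\rangle\ge\langle V\rangle$. Hence $\langle K\rangle\ge H/3$, and the bound follows. ∎

The next theorem is stated in the original units. Variational existence proofs for breathers in hard convex lattices go back to Ref. [12]. What we need in part (a) is a prescribed energy and uniformity in $N$ and in the disorder.

**Theorem 3.** *Consider the FPUT chain with finite $N$ and $H\ge1$.*

*(a) Every realization has a periodic orbit of energy $H$ with the following property. For each integer $L\ge1$ there is a set $S$ of at most $2L$ beads such that, at all times,*

$$\frac1H\sum_{n\in S}H_n\ge1-C\left(L^{-1}+H^{-1/2}\right).$$

*(b) Give one interior bead the mass $\mu\le1$, keep (4) otherwise, and excite only that bead. With constants that may also depend on $N$,*

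$$E_{\rm cl}(t)\ge1-C\left(\sqrt\mu+H^{-1/4}\right)\qquad\text{for }\ 0\le t\le\sqrt\mu\,H^{-1/4}e^{c/\sqrt\mu}.$$

*Proof of (a).* Lemma 2 applies with $r_*\le CH^{1/4}$ and $p_*\le CH^{1/2}$, so $T\le CH^{-1/4}$. The oscillations $o_n=\max_tr_n-\min_tr_n$ then satisfy

$$\sum o_n^2\le T\int_0^T\sum\dot r_n^2\,dt\le CH^{1/2}.$$

All springs have the same mean tension. Let $\rho_n$ be the elongation at which spring $n$ exerts this tension. The function $r_n(t)$ takes the value $\rho_n$, so $|r_n-\rho_n|\le o_n$. By (3), the $\rho_n$ have a common sign and comparable sizes. Since $\sum r_n=0$, we get $\sum|\rho_n|\le\sum o_n$, and hence $\sum\rho_n^2\le C\sum o_n^2$. Thus $R_n=\max_t|r_n|$ obeys $\sum R_n^2\le CH^{1/2}$.

Let $S$ consist of the beads adjacent to the $L$ springs with the largest $R_n$, or of all beads if $L>N$. The remaining springs have $R_n^2\le CH^{1/2}/L$, so their potential energy is at most $C(H^{1/2}+H/L)$.

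Each momentum vanishes at some time, so

$$|p_n|\le CT\,(R_n+R_n^3+R_{n+1}+R_{n+1}^3).$$

The kinetic energy outside $S$ is therefore at most $C(1+H/L^2)$. ∎

*Proof of (b).* We use Neishtadt's theorem [13]. Consider an analytic Hamiltonian with one fast degree of freedom and slow variables evolving at rate $\varepsilon$. Suppose the fast orbits, at frozen slow variables, are closed and have nonzero frequency in some region. Then the area $I$ that they enclose changes by $O(\varepsilon)$ up to fast times $e^{c/\varepsilon}$, as long as the motion stays in a fixed compact subset of that region. The constants are uniform over compact analytic families.

Rescale displacements by $H^{1/4}$ and time by $H^{-1/4}$. The energy becomes $1$, and the potentials are polynomial in $\sigma=H^{-1/4}\in[0,1]$. They are strictly convex, and purely quartic at $\sigma=0$. For the light bead $j$, put $\pi=p_j/\sqrt\mu$ and divide time by $\sqrt\mu$. The system now has the form above, with fast pair $(u_j,\pi)$ and $\varepsilon=\sqrt\mu$. We may assume that $\mu$ and $\sigma$ are small.

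Let $D=r_j+r_{j+1}$. At $\sigma=0$, the set $\{E_{\rm cl}\le E\}$ is convex and centrally symmetric in $(r_j,\pi,D)$. By the Brunn–Minkowski inequality, its largest section at constant $D$ is the one at $D=0$. By scaling, this section has area $I_1E^{3/4}$ for a constant $I_1>0$.

For $\sigma>0$ the potentials change by $O(\sigma)$ on bounded sets. Initially $D=0$ and $E_{\rm cl}=1$. Consequently

$$I(0)\ge I_1(1-C\sigma)^{3/4},\qquad I(t)\le I_1\big(E_{\rm cl}(t)+C\sigma\big)^{3/4}.$$

The part of the energy surface with $I\ge I_1/2$ is compact, and the orbit cannot leave it while $|I(t)-I(0)|\le C\sqrt\mu$. Neishtadt's estimate therefore holds over the whole stated time interval, and (b) follows. ∎

Theorems 2 and 3(b) apply to the same parameters. Given $\eta>0$, choose $\tau$ and $N$ large, then $\mu$ small and $H$ large. The Hertzian bead keeps on average less than $\eta H$ up to the original time $\tau H^{-1/10}$. The FPUT bead keeps more than $(1-\eta)H$ for exponentially many oscillations.

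### C. Role of the gaps and the limit on trapped energy

We return to the Hertzian chain in scaled units, and now allow arbitrary initial conditions.

#### 1. Localization requires a macroscopic gap

**Theorem 4.** *Let $\bar g=\sup_n\langle g_n\rangle$. For every realization, every orbit and every $\tau\ge1$,*

$$\tfrac12\phi\,\bar g\ \le\ \sup_ne_n\ \le\ C\left(\bar g\,\ell^{-3/5}+\ell^{-1}\right)^{1/3}. \tag{15}$$

To interpret this, fix $F>0$, take $\tau=\infty$, and keep $H/N$ bounded, so that $\ell\asymp H$. In the original units, $G=\phi\bar g$ equals $F/H$ times the largest mean gap. Since $(\sup e_n)^{-1}\le P\le(\sup e_n)^{-2}$,

$$c\,(G+H^{-1})^{-1/3}\le P\le4G^{-2},$$

where $c$ also depends on $F$ and on the bound for $H/N$. Thus, as $H\to\infty$, **$P$ diverges if and only if $G\to0$**. This is a precise form of the link between delocalization and the spreading of gaps observed in Ref. [7].

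*Proof.* The lower bound follows from (2). For the upper bound put $\beta=\bar g\ell^{-3/5}+\ell^{-1}$, and assume $\beta\le1$. Equation (6) gives $\langle V_n\rangle\le C\beta^{3/5}$, so only $K_n$ remains to be estimated.

Choose a block of $M=\lceil\beta^{-1/3}\rceil\le N$ consecutive beads containing $n$. Let $u_B$ and $v_B$ be the arithmetic means of their displacements and velocities, and put $z=u_n-u_B$. Then $v_B^2\le C/M$.

Lemma 1 and concavity give $\langle[x_k]_+\rangle\le C\ell^{-2/5}$, and also $\delta_k\le C\ell^{-2/5}$. Summing $|r_k|\le g_k+[x_k]_+ +\delta_k$ over the block yields

$$\langle|z|\rangle\le CM\ell^{3/5}\beta .$$

Let $\Gamma=\ell^{3/5}\beta^{1/3}$ and $\psi(z)=\max(-\Gamma,\min(z,\Gamma))$. For almost every $t$,

$$\frac{d}{dt}\big[p_n\psi(z)\big]=(f_n-f_{n+1})\psi(z)+m_nv_n(v_n-v_B)\mathbf 1_{|z|<\Gamma}.$$

The average of the left side is at most $C\Gamma/\tau$. Since the forces are nonnegative, Lemma 1 bounds the modulus of the averaged force term by $C\Gamma\ell^{-3/5}$. Using $v_n(v_n-v_B)\ge(v_n^2-v_B^2)/2$, we obtain

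$$\langle K_n\mathbf 1_{|z|<\Gamma}\rangle\le C\Gamma\ell^{-3/5}+C/M\le C\beta^{1/3}.$$

For the remaining times we use $K_n\le1$:

$$\langle K_n\mathbf 1_{|z|\ge\Gamma}\rangle\le\langle|z|\rangle/\Gamma\le CM\beta^{2/3}\le C\beta^{1/3}.\qquad∎$$

#### 2. The largest fraction that can be trapped

In a finite chain, a macroscopic gap compresses the other contacts, and this costs energy. For $F>0$ define the dimensionless energy density $h=H/(F\sum_n\delta_n)$, which is unchanged by our rescaling. Define also

$$w(s)=\tfrac25[s]_+^{5/2}-s+\tfrac35,\qquad \chi(s)=\tfrac9{10}[s]_+^{5/2}-\tfrac12[s]_+^{3/2}-\tfrac25 .$$

We have $\chi\le0$ for $s\le1$, $\chi(1)=0$, and $\chi'\ge3/2$ for $s\ge1$. Hence $\chi(s_h)=h$ has a unique solution $s_h>1$. Put

$$\Theta(h)=\begin{cases}1-w(s_h)/h,&0<h\le\chi(9)=1024/5,\\[2pt] \dfrac59+\dfrac{20}{9h},&h\ge1024/5.\end{cases}$$

This function is smaller than $1$ for every $h>0$. It behaves as $1-h/3$ for small $h$ and tends to $5/9$ for large $h$.

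**Theorem 5.** *Let $F>0$, $N<\infty$ and $\tau=\infty$.*

*(a) For every realization, every orbit and every set $S$ of beads,*

$$e(S)\le\Theta(h)+C|S|\,\ell^{-3/5},$$

*with $C$ independent of $m_-$.*

*(b) Fix $h$ and take $N$ sufficiently large. In any realization, make the mass of one interior bead $j$ sufficiently small. Then some periodic orbit with energy density $h$ satisfies*

$$e(\{j-1,j,j+1\})\ge1-w(s_h)/h-C_hN^{-3/5}.$$

At fixed $h$ we have $\ell\asymp N$. On every orbit, therefore, asymptotically at least the fraction $1-\Theta(h)$ lies outside any set of $o(N^{3/5})$ beads. Part (b) shows that $\Theta$ is the best bound valid for all masses when $h\le1024/5$, and that its limit $5/9$ is also optimal. By Theorem 3(a), the corresponding function for the FPUT chain is identically $1$.

*Proof of (a).* Put $s_n=x_n/\delta_n$ and $\omega_n=\phi\delta_n$. Then $\sum\omega_n=1/h$ and $V_n=\omega_nw(s_n)$. The fixed ends give $\sum\omega_n(s_n-1)=0$. This relation and the average of the identity in (10) imply

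$$V=\tfrac25\sum\omega_n\big([s_n]_+^{5/2}-1\big),\qquad 2\langle K\rangle=\sum\omega_n\big\langle[s_n]_+^{5/2}-[s_n]_+^{3/2}\big\rangle .$$

Adding the two energies, we find

$$\sum_n\omega_n\langle\chi(s_n)\rangle=1. \tag{16}$$

Let $\zeta=\min(s_h,9)$ and

$$\kappa=\frac{w'(\zeta)}{\chi'(\zeta)}=\frac49\,\frac{\zeta^{3/2}-1}{\zeta^{3/2}-\zeta^{1/2}/3}\in\left(0,\tfrac49\right].$$

The derivative of $w-\kappa\chi$ is

$$\left(1-\tfrac94\kappa\right)[s]_+^{3/2}+\tfrac34\kappa[s]_+^{1/2}-1 .$$

It is nondecreasing and vanishes at $\zeta$. Hence $w-\kappa\chi\ge q:=w(\zeta)-\kappa\chi(\zeta)$ on the whole real line. Evaluation at $s=1$ shows that $q\le0$.

Let $S'$ be the set of contacts touching $S$, so that $|S'|\le2|S|$. Using (16) and $\omega_n\chi(s_n)\le\frac94U_n$, we get

$$1-e(S)\ \ge\sum_{n\notin S'}\omega_n\langle w(s_n)\rangle\ \ge\ \frac qh+\kappa-\sum_{n\in S'}\langle U_n\rangle .$$

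If $s_h\le9$, then $q/h+\kappa=w(s_h)/h$. Otherwise $\kappa=4/9$ and $q=-20/9$. In both cases $q/h+\kappa=1-\Theta(h)$, and (6) completes the proof. ∎

*Proof of (b).* Let $m_j\to0$ with everything else fixed. Lemma 2 provides periodic orbits with $T=O(\sqrt{m_j})$. The forces are bounded and each momentum has zero mean, so $v_n\to0$ uniformly for $n\ne j$.

Along a subsequence, the $s_n$ with $n\ne j,j+1$ therefore converge uniformly to constants. All mean forces are equal, so these constants have a common positive part $s$. By (6), contacts $j$ and $j+1$ contribute $O(N^{-3/5})$ to (16), uniformly in $m_j$. Hence $\chi(s)=h+O(N^{-3/5})$. For large $N$ this gives $s=s_h+O(N^{-3/5})>1$, so all the constants equal $s$.

The limiting energy outside the three beads is thus at most $w(s)/h=w(s_h)/h+O(N^{-3/5})$. The argument applies to every sequence $m_j\to0$, which proves the claim. ∎

## IV. SUMMARY AND CONCLUSIONS

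We have proved that strong excitations of the Hertzian and FPUT chains behave differently for every realization of bounded disorder. Above a threshold independent of the chain length, a single-site Hertzian excitation expels nearly $4/9$ or more of its energy from a prescribed window. A sufficiently light cluster loses nearly all of it. On an arbitrary orbit at high energy, a localized remainder requires a macroscopic gap, and its energy fraction is asymptotically at most $\Theta(h)$. The FPUT chain can keep almost all of its energy on a bounded number of beads at every high energy.

The proofs also refine the explanation proposed in Ref. [7]. They use the inability of a contact to sustain tension, and never the lack of smoothness at detachment.

We have not proved chaos or equipartition. Theorem 5(b) shows that no energy density guarantees equipartition for all masses and all orbits. Our estimates are asymptotic and do not locate the numerical threshold of a 40-bead chain, and we do not claim that the exponents are optimal. It remains open whether a macroscopic gap can persist at a fixed mass ratio as $N\to\infty$. By Theorem 4, this is the only obstruction to a diverging participation number at positive energy density.
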